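# Birational rigidity of singular double quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a factorial terminal double cover of a smooth quadric threefold, branched in a quartic section $R$. We show that $X$ is not birationally rigid if it has a singular point worse than $cA_1$, or if $R$ contains a double line. Conversely, if neither obstruction is present, we prove that $X$ is birationally rigid and compute $\operatorname{Bir}(X)$. The converse uses one explicit condition at $A_k$ points with $k\ge5$, and no other generality assumption. The double line obstruction already occurs for threefolds with four nodes, so it also corrects the published theorem on nodal double quadrics.

## 1. Introduction

We work over $\mathbb C$. A *double quadric* is a double cover $\pi:X\to Q$ of a smooth quadric $Q=\{q=0\}\subset\mathbb P^4$, branched in a quartic section $R=Q\cap\{f=0\}$. Thus
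$$X=\{q=0,\ \eta^2=f\}\subset\mathbb P(1,1,1,1,1,2).$$
Let $\delta$ be the covering involution, and put $H=-K_X=\pi^*\mathcal O(1)$, so that $H^3=4$. If $X$ is terminal and factorial, then $\operatorname{Cl}(X)=\mathbb ZH$. Such an $X$ is *birationally rigid* if every birational map from $X$ to a Mori fibre space becomes an isomorphism after composition with an element of $\operatorname{Bir}(X)$.

### Previous results

Iskovskikh [I] proved rigidity and computed $\operatorname{Bir}(X)$ for smooth $X$. Grinenko [G] did the same for a general $X$ with one node. The strongest published statement is Shramov's [S, Theorem 1.1], which asserts the same conclusions for every factorial nodal $X$. I know of no rigidity result for double quadric threefolds with other singularities.

The $2n^2$-inequality of Krylov, Okada, Paemurru and Park [KOPP] handles all $cA_1$ points on sextic double solids, but it does not suffice in degree $4$. For quartic threefolds, which deform to double quadrics, Ahmadinezhad and Kaloghiros [AK, Conjecture 1.3] conjecture that a factorial terminal member is rigid exactly when all its singularities are $cA_1$. Beyond nodes, rigidity is known for general members of a few families of quartics [P].

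### Results

A singular point of $X$ is $cA_1$ exactly when $R$ has a Du Val point of some type $A_k$ there. Then $X$ is locally $xy+z^2+w^{k+1}=0$, and we call the point an *$A_k$ point*. For $k\ge2$ the tangent cone of $R$ is a pair of planes. Their common line is the *edge* of the point. We consider the condition

**(E)** No $A_k$ point with $k\ge5$ has its edge contained in $Q$.

We say that $R$ *contains a double line* if some plane meets $Q$ in a nonreduced conic that is a subscheme of $R$. Let $\mathcal L$ be the set of curves of $H$-degree $1$ on $X$ that are not contained in the ramification divisor.

**Theorem A.** *Let $X$ be a factorial terminal double quadric.*

1. *If $X$ has a singular point that is not $cA_1$, or if $R$ contains a double line, then $X$ is not birationally rigid.*
2. *Suppose that all singular points are $cA_1$, that $R$ contains no double line, and that* (E) *holds. Then $X$ is birationally rigid. Each $L\in\mathcal L$ determines a birational involution $\iota_L$, and*
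$$\operatorname{Bir}(X)=\Big(\mathop{\ast}_{L\in\mathcal L}\langle\iota_L\rangle\Big)\rtimes\operatorname{Aut}(X).$$

**Corollary B.** *Let $X$ be a factorial terminal double quadric satisfying* (E), *for example one with no $A_k$ point with $k\geq5$. Then $X$ is birationally rigid if and only if it has only $cA_1$ singularities and $R$ contains no double line.*

**Theorem C.** *A factorial nodal double quadric is birationally rigid if and only if no four nodes of $R$ are collinear. There are factorial double quadrics with exactly four nodes that are birational to a fibration in del Pezzo surfaces of degree $1$.*

Part 1 of Theorem A is new, and so is part 2 whenever some singular point is not a node. There is no restriction on the number of singular points. I do not know whether (E) can be dropped.

Theorem C shows that [S, Theorem 1.1] needs an extra hypothesis. To exclude a curve in the ramification divisor, [S, §4] uses a line of $Q$ tangent to $R$ at a general point of the curve. Along a double line, the only such line is the curve itself.

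We use the method of maximal singularities and Kawakita's classification [K]. The involutions and several arguments in §3 come from [I, G, S]. The use of negative semidefinite configurations on test surfaces follows [CPR, CM], and the link in §7 is modelled on [CM].

## 2. Preliminaries

In §§2–6, $X$ is factorial with only $cA_1$ singularities, and $R$ contains no double line. Every member of $|H|$ is reduced and irreducible.

### Coordinates

Given $p\in Q$, choose coordinates with
$$q=x_0a-q_2(x_1,x_2,x_3),\qquad p=\{a=x_1=x_2=x_3=0\}.$$
On the chart $x_0=1$ of $Q$, the $x_i$ are coordinates, $a=q_2$, and $X$ is given by $\eta^2=g(x_1,x_2,x_3)$. The lines of $Q$ through $p$ are the isotropic directions of $q_2$. If $p\in R$, we write $P$ for the point of $X$ over $p$.

Given a line $\ell\subset Q$ through $p$, we may take
$$(x_1,x_2,x_3)=(\tau,b,c),\qquad q_2=\tau b+c^2,\qquad \ell=\{a=b=c=0\}.$$
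The only plane meeting $Q$ in $2\ell$ is $\{a=b=0\}$.

### Pencils

For a nonzero linear form $l(x_1,x_2,x_3)$, put $Q_\lambda=Q\cap\{l=\lambda a\}$ and $S_\lambda=\pi^{-1}(Q_\lambda)$. There are two cases.

* *Smooth case.* The base curve of the pencil on $Q$ consists of two lines, and $Q_\lambda$ is smooth. We may take $l=c$. Put $\varepsilon=1$.
* *Cone case.* The base curve is $2\ell$, and we may take $l=b$. Then $Q_\lambda$ is a cone whose vertex moves along $\ell$. Put $\varepsilon=2$.

Fix a base line $\ell$. Then $Q_\lambda$ has affine coordinates $(\tau,\varphi)$ centred at $p$, with $\ell=\{\varphi=0\}$, in which hyperplane sections are spanned by $1,\tau,\varphi$ and either $\tau\varphi$ (smooth case) or $\varphi^2$ (cone case). A form of degree $n$ restricts to a combination of monomials $\tau^i\varphi^j$ with
$$i+(1-1/\varepsilon)j\le n,\qquad j\le\varepsilon n. \tag{1}$$

Suppose $X$ is smooth at $P$ and $g|_{Q_\lambda}$ is singular at $p$. Its quadratic part is then a fixed form plus a nonzero multiple of $\lambda q_2$. So for general $\lambda$ the surface $S_\lambda$ has an $A_1$ point at $P$ in the smooth case. The same holds in the cone case if $g|_\ell$ has order $2$.

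**Lemma 1.** *Let $K\subset Q$ be a smooth curve germ at $p\in R$, with ideal $(b,c)$, such that $g|_K=h^2$, where $h=0$ is allowed. Let $S$ be the preimage of a general member of the pencil $\langle b,c\rangle$.*

*If $X$ is smooth at $P$, so is $S$. Otherwise $S$ has an $A_{2r-1}$ point at $P$ with $r\le\operatorname{ord}_ph$, and each component of $\pi^{-1}(K)$ meets the middle exceptional curve of the minimal resolution.*

*Proof.* Let $\tau$ be a parameter on $K$. Write $g\equiv h^2+\beta(\tau)b+\gamma(\tau)c$ modulo $(b,c)^2$, and let $r$ be the least of the orders of $h,\beta,\gamma$. The case $r=0$ is the smooth one.

For $r\ge1$, give $(\tau,b,c)$ the weights $(1,r,r)$. The leading part of $g$ is a quadratic form in $(\tau^r,b,c)$. It has rank at least $2$ because $P$ is $cA_1$, and $(1,0,0)$ is not in its kernel. Its restriction to a general plane containing $(1,0,0)$ is therefore nondegenerate. So $S$ has an $A_{2r-1}$ point.

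The blow-up of $S$ with weights $(1,r,r)$ extracts the middle curve. The curves $b=c=0$, $\eta=\pm h$ meet it at smooth points. ∎

Recall that a smooth rational curve on a K3 surface with Du Val points has self-intersection $-2$ plus a local contribution from each singular point on it. A point as in Lemma 1 contributes $r/2\le\frac12\operatorname{ord}_ph$.

**Lemma 2.** *Suppose that $P$ is singular and that the quadratic part of $g|_{l=0}$ has rank one. For general $\lambda$, the surface $S_\lambda$ has an $A_k$ point at $P$. Let $C_1,\dots,C_k$ be its exceptional chain.*

(a) *If the kernel of that quadratic part is not isotropic, then $k\le3$.*

(b) *Suppose the kernel is a line $\ell\subset Q$ with $g|_\ell=h_0^2\tau^4$ and $h_0\ne0$. Then $k\ge3$, and the two lines over $\ell$ meet $C_2$ and $C_{k-1}$. In the smooth case $k\le5$. If $P$ is an $A_3$ or $A_4$ point with edge $\ell$, then $k\le4$ in the smooth case and $k\le5$ in the cone case.*

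*Proof.* The general $S_\lambda$ has isolated singularities, since $R$ does and $R$ contains no double line. Take linear coordinates $(\tau,\varphi,l)$ in which the kernel is the $\tau$-axis. The splitting lemma gives $g=\varphi'^2+G(\tau,l)$. Put
$$m=\operatorname{ord}G(\tau,0),\qquad j=\operatorname{ord}\,\partial_lG(\tau,0),\qquad s=\operatorname{ord}\big(a|_{\varphi'=l=0}\big).$$

In (a), $s=2$. In (b), $m\geq4$, and $m=4$ gives $k\le3$ by semicontinuity. If $m>4$, then $\varphi'|_\ell$ has order exactly $2$. Hence $s=3$ in the smooth case and $s=4$ in the cone case.

The number $k+1$ is the order in $\tau$ of the critical value of $g|_{Q_\lambda}$ as a function of $\varphi$. This critical value is
$$G(\tau,0)+\lambda\, a\,\partial_lG(\tau,0)+O(\lambda^2).$$
Hence $k+1\le\min(m,s+j)$.

If $m>2s$ and $j>s$, then $G$ contains $l^2$, because $P$ is $cA_1$. For the weights $(1,s,s)$ on $(\tau,\varphi',l)$, the leading part of $g|_{Q_\lambda}$ is then $\varphi'^2+\kappa\lambda^2\tau^{2s}$ with $\kappa\ne0$. So $k+1\le2s$ in all cases.

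At an $A_3$ or $A_4$ point with edge $\ell$ we have $m\le5$ or $j=2$. Thus $k+1\le\max(5,s+2)$. This proves all the upper bounds.

Finally, in (b) apply the splitting lemma on $Q_\lambda$ to write $S_\lambda$ as $(\eta-\varphi'')(\eta+\varphi'')=\tau^{k+1}\cdot\text{unit}$. On either line over $\ell$, both factors have order at least $2$, and one has order exactly $2$. The remaining assertions follow. ∎

**Lemma 3.** *Let $B$ be an effective nef and big divisor on a smooth projective surface, and let $D\equiv B$ be an effective $\mathbb Q$-divisor. Mark a nonempty set of components of $B$, and suppose that each has larger coefficient in $D$ than in $B$. Then the intersection matrix of the unmarked components is not negative semidefinite.*

*Proof.* Suppose it is. Write $B-D=B^+-B^-$, with $B^\pm$ effective and without common components. Then $B^+$ is supported on unmarked components, and $B^-$ contains all the marked ones.

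Since $B^+\equiv B^-$, the divisor $B^+$ is nef, so $(B^+)^2=0$. It is orthogonal to the unmarked components by semidefiniteness, and to the marked ones because $B^+\cdot B^-=0$. Hence $B^+\cdot B=0$. The Hodge index theorem gives $B^+\equiv0$, contradicting $B^-\ne0$. ∎

We write $[b_1,\dots,b_m]$ both for a chain of curves with self-intersections $-b_i$ and for the continued fraction $b_1-1/(b_2-\cdots)$. Consider a star whose centre has self-intersection $-b$, and whose arms are such chains, listed from the centre, with all $b_i\ge2$. It is negative semidefinite exactly when
$$\sum_{\text{arms}}1/[b_1,\dots,b_m]\le b. \tag{2}$$

From now on $\mathcal M\subset|nH|$ is a mobile linear system, and $D$ is $1/n$ times a general member. For all but finitely many irreducible curves $K\subset Q$, we may choose the member so that $K\not\subset\operatorname{Supp}\pi_*D$. Then the local intersection numbers of $K$ with $\pi_*D$ add up to
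$$\pi_*D\cdot K=2\deg K. \tag{3}$$

## 3. Curves

**Proposition 4.**

(a) *If $\Gamma$ is an irreducible curve with $\operatorname{mult}_\Gamma D>1$, then $\Gamma\in\mathcal L$.*

(b) *If $L_1,L_2\in\mathcal L$ are distinct and $\operatorname{mult}_{L_1}D>1$, then $\operatorname{mult}_{L_2}D<1$.*

*Proof.* (a) Put $\mu=\operatorname{mult}_\Gamma D$ and $K=\pi(\Gamma)$. Intersecting two general members gives $\mu^2\deg\Gamma\le4$, so $\deg\Gamma\le3$. In each of the following three cases, infinitely many lines of $Q$ meet $\pi_*D$ with multiplicity at least $2\mu$, contradicting (3).

* $\Gamma\to K$ has degree $2$. Use the lines meeting $K$.
* $K$ is a twisted cubic. Use its secants on the quadric surface cut out by its span.
* $K\subset R$ is a line or a conic. At a general point of $K$ there is a line of $Q$, different from $K$, that is tangent to $R$. When $K$ is a line, this holds because $R$ contains no double line. Use these lines.

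It remains to exclude a smooth conic $K\not\subset R$ with $\pi^{-1}(K)=\Gamma\cup\Gamma'$. Let $S$ be the preimage of a general hyperplane section through $K$. The square root $h$ of $f|_K$ has four zeros, so Lemma 1 gives $\Gamma'^2\le0$ on $S$.

Write $D|_S=\mu\Gamma+\mu'\Gamma'+M$ with $M$ nef. Then
$$(1-\mu')\Gamma'\equiv M+(\mu-1)\Gamma.$$
Taking degrees gives $\mu'<1$. Intersecting with $\Gamma'$ then gives $\Gamma'^2>0$, a contradiction.

(b) Put $\ell_i=\pi(L_i)$ and $L_i'=\delta(L_i)$. Let $\mu_i,\mu_i'$ be the multiplicities of $D$ along $L_i,L_i'$. Suppose $\mu_1>1$ and $\mu_2\ge1$.

By (3), $\mu_i+\mu_i'\le2$, so $\ell_1\neq\ell_2$. If $\ell_1$ and $\ell_2$ are disjoint, the lines meeting both contradict (3). So they meet at a point $p$, and they are the base lines of a pencil $Q_\lambda$. On a general $S=S_\lambda$ we have
$$A:=(1-\mu_1')L_1'+(1-\mu_2')L_2'\equiv M+(\mu_1-1)L_1+(\mu_2-1)L_2$$
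with $M$ nef. Hence $A^2\ge(1-\mu_1')(\mu_1-1)L_1\cdot L_1'>0$. After applying $\delta$, it suffices to show that the intersection matrix of $L_1,L_2$ on $S$ is negative semidefinite.

Write $g|_{\ell_i}=h_i^2$ and $m_i=\operatorname{ord}_ph_i\le2$. The points not over $p$ contribute at most $1-m_i/2$ to $L_i^2$. If $p\notin R$, then $L_i^2\le-1$ and $L_1\cdot L_2\le1$, which suffices. If $p\in R$, then $g|_{Q_\lambda}$ is singular at $p$. We distinguish cases by the rank of its quadratic part. If this rank is less than $2$, then $X$ is singular at $P$.

*Rank 2.* Then $L_i^2\le-1$ and $L_1\cdot L_2=\frac12$.

*Rank 1, with $m_1=m_2=1$.* By Lemma 2(a), $S$ has an $A_k$ point with $k\le3$. Both lines meet end curves of the chain, and their strict transforms are disjoint. Hence $L_i^2\le-\frac34$ and $L_1\cdot L_2\le\frac34$.

*Rank 1, with $(m_1,m_2)=(2,1)$ up to order.* By Lemma 2(b), $3\le k\le5$ and
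$$L_1^2=-\frac4{k+1},\qquad L_2^2\le-\frac{k+3}{2(k+1)},\qquad L_1\cdot L_2\le\frac{k-1}{k+1}.$$
The required inequality $2(k+3)\ge(k-1)^2$ holds in this range.

*Rank 0.* Now $m_1=m_2=2$, and the quadratic part of $g$ is $ll'$ with $l'$ independent of $l$. The cubic part of $g|_{Q_\lambda}$ vanishes on both lines, and it is a fixed form plus $\lambda l'q_2$. So it is $q_2$ times a nonzero linear form, and $S$ has a $D_k$ point.

Number the lines so that $\ell_1$ is a simple root of this cubic. The two lines meet different end curves of the $D_k$ diagram, and
$$L_1^2=-1,\qquad L_2^2=-2+k/4,\qquad L_1\cdot L_2=\tfrac12.$$
Since $L_2+L_2'$ is a fibre of a map $S\to\mathbb P^1$, we have $L_2^2<0$. So $L_2^2\le-\frac14$, as required. ∎

## 4. The involutions

Let $L\in\mathcal L$ and $\ell=\pi(L)$. Projection from $\ell$ makes $\operatorname{Bl}_\ell Q$ a $\mathbb P^1$-bundle over the plane with coordinates $(a:b:c)$. Put $W=X\times_Q\operatorname{Bl}_\ell Q$.

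The exceptional divisor of $W\to X$ has two components $F,F'$, lying over $L$ and $\delta(L)$. They are rational points of the generic fibre of $W\to\mathbb P^2$, which is a smooth curve of genus one. Define $\iota_L$ to be inversion on this curve with origin $F'$.

**Proposition 5.** *There is an integer $d_L>0$ with the following property. If $\mathcal M$ has degree $n$ and multiplicity $m$ along $L$, then the corresponding numbers for $\iota_L(\mathcal M)$ satisfy*
$$n'=n+d_L(n-m),\qquad n'-m'=m-n.$$

*Proof.* Let $Y$ be the blow-up of $X\setminus\operatorname{Sing}X$ along $L$. Its prime divisors are $F$ and the prime divisors of $X$. We first show that $\iota_L$ permutes them.

The horizontal ones are the closed points of the generic fibre other than $F'$, so they are permuted. A vertical one dominates a curve $\Delta\subset\mathbb P^2$. Let $W_\Delta$ be the localisation of $W$ over the generic point of $\Delta$. Its relative canonical class is trivial. If $W_\Delta$ is regular, it is therefore the minimal regular model. Then $\iota_L$ permutes the components of its closed fibre, all of which are divisors of $X$.

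The singularities of $W$ are isolated, except for the curves over singular points $P\in L$ of $X$. So the only other case is $\Delta=\{a=0\}$, in coordinates centred at such a point. The only divisor of $X$ over $\Delta$ is then the prime divisor $T=\{a=0\}$.

Put $c=\sigma b$. The unique singular point of $W_\Delta$ is the point of Lemma 1 over the field $\mathbb C(\sigma)$. It has type $A_1$ or $A_3$, since $\operatorname{ord}_ph\le2$. Its minimal resolution is the minimal regular model, and the identity component is the middle exceptional curve.

For $A_1$, the divisor $T$ is the union of the non-identity components. For $A_3$, the fibre is cut out by $a/b=\tau+\sigma^2b$, so its two branches meet the end curves. Then $T$ is the union of the components disjoint from the identity component. In both cases inversion preserves $T$.

Thus $\iota_L$ acts on $\operatorname{Cl}(Y)=\mathbb ZH\oplus\mathbb ZF$ and fixes $-K_Y=H-F$.

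Suppose $\iota_L(F)=F$. Then $\iota_L$ is an isomorphism in codimension one on $X$, hence an automorphism. It induces an automorphism of $Q$ preserving $(a:b:c)$. Such an automorphism has the form $(x_0,\tau)\mapsto(x_0+\kappa b,\tau+\kappa a)$, and $\iota_L^2=1$ forces $\kappa=0$. So $\iota_L\in\{1,\delta\}$. This is impossible, since $\iota_L$ is nontrivial and fixes $F'$.

Hence $\iota_L(F)\sim d_L(H-F)+e F$ with $d_L>0$, and $\iota_L^2=1$ gives $e=-1$. Apply this to $nH-mF=n(H-F)+(n-m)F$. ∎

## 5. Points

**Proposition 6.** *Assume* (E). *If $\operatorname{mult}_\Gamma D\le1$ for every curve $\Gamma$, then $(X,\frac1n\mathcal M)$ is canonical.*

Suppose not. By [C1, Proposition 2.10] there is an extremal divisorial contraction $Y\to X$, with $Y$ terminal, whose exceptional divisor $E$ satisfies $v(D)>\alpha$. Here $v=\operatorname{ord}_E$ and $\alpha$ is the discrepancy of $E$.

By assumption the centre is not a curve. At a smooth point, the $4n^2$-inequality [C2, Corollary 3.4] would give the intersection of two general members multiplicity greater than its degree $4n^2$. So the centre is a singular point $P$.

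By Kawakita's theorem [K, Theorem 1.1], there are analytic coordinates in which $X$ is $xy+z^2+w^N=0$ and $Y\to X$ is a weighted blow-up with one of the following weights on $(x,y,z,w)$:

* $(s,2t-s,t,1)$, with $s,t$ coprime and $s\le t\le N/2$. Here $\alpha=t$ and $E^3=2/(s(2t-s))$.
* $(1,5,3,2)$, with $N=3$. Here $\alpha=4$ and $E^3=1/5$.

### 5.1. Reduction to three weights

For an arc or a valuation $u$ centred at $P$, put
$$e(u)=\min\Big\{\frac{u(x)}{v(x)},\frac{u(y)}{v(y)},\frac{u(z)}{v(z)},\frac{u(w)}{v(w)}\Big\}.$$
The ideals $\{v\ge m\}$ are generated by monomials, so
$$u(D)>\alpha\, e(u). \tag{4}$$

A curve $K\subset Q$ that is smooth at $p$, with local parameter $\theta$, has two lifts $\eta=\pm\sqrt{g|_K}$. These are Puiseux arcs in $\theta$. Write $e_\pm$ for their values of $e$. From (3) and (4) we get:

**(T)** *Only finitely many irreducible curves $K\subset Q$, smooth at $p$, satisfy $\alpha(e_++e_-)\ge2\deg K$.*

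The lines through $p$ therefore exclude the weights $(1,1,1,1)$.

For an irreducible curve $\Gamma\subset X$, put $e(\Gamma)=E\cdot\Gamma_Y$, where $\Gamma_Y$ is the strict transform. This is the sum of the values of $e$ on the branches of $\Gamma$ at $P$. If a linear form $\psi$ does not vanish on $\Gamma$, then $\deg\Gamma\ge v(\psi)e(\Gamma)$.

Let $Z=D_1\cdot D_2$ for two general choices of $D$, so $\deg Z=4$. Since $E$ is negative on curves inside $E$, we have $E\cdot Z_Y\ge v(D)^2E^3$. So some component $\Gamma$ of $Z$ satisfies
$$e(\Gamma)>\Theta\deg\Gamma,\qquad \Theta=\alpha^2E^3/4. \tag{5}$$

If $s=1$ and $t\ge4$, then $\Theta>1$, which is impossible. If $s\ge2$, then $N\ge6$ and $\Theta>\frac12$. Every linear form vanishing on the edge has $v\ge2$, so it vanishes on $\Gamma$. Thus the edge lies in $Q$, contradicting (E).

Three cases remain.

| Case | Weights | $\alpha$ | $N$ |
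|---|---|---|---|
| I | $(1,3,2,1)$ | $2$ | $\ge4$ |
| II | $(1,5,3,1)$ | $3$ | $\ge6$ |
| III | $(1,5,3,2)$ | $4$ | $3$ |

The plane $\Pi=\{y=z=0\}$ lies in the tangent cone of $X$, so it does not contain the $\eta$-axis. It therefore maps isomorphically onto a plane $\{l=0\}$ in the tangent space of $Q$, and this plane contains the edge. We use the pencil defined by this $l$. The linear part of $l$ is a combination of $y$ and $z$.

**A line in case III.** Here $\Theta=\frac45$. So the curve $\Gamma$ of (5) lies over the line $\ell$ through $p$ in the direction of the $x$-axis. This is a base line of the pencil, and it is not the edge.

Suppose $\Gamma\to\ell$ has degree $2$. Then $\Gamma$ has a node or an ordinary cusp at $P$. At a node, one branch is not tangent to the $x$-axis. At a cusp, one of $y,z,w$ has order at most $3$. Either way $e(\Gamma)\le\frac32$, contradicting (5).

So $\Gamma$ is a line $L$. By (5), the orders of $x,y,z,w$ on $L$ are $1,\ge5,\ge3,\ge2$. Since $l$ vanishes on $L$, it has no $x^2$ term. Hence $v(l)\ge3$ in case III.

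### 5.2. The linear part of $l$ involves $z$

Now $\{l=0\}$ cuts the tangent cone of $X$ in two distinct planes. So the quadratic part of $g|_{l=0}$ has rank one, and its kernel is the edge.

Let $S=S_\lambda$ be general, with minimal resolution $\tilde S$. Let $B$ and $\tilde D$ be the pull-backs of $\{a=0\}$ and $D$ to $\tilde S$. Number the chain $C_1,\dots,C_k$ over $P$ so that $C_1$ corresponds to $\Pi$. The coefficient of $C_1$ in $B$ is $2$. We have $k=2$ in case III, and $k\ge3$ in cases I and II.

Along $C_1\setminus C_2$, the functions $x$ and $\omega=w/x$ are local coordinates. There $x^2$ divides $z$, and
$$y=-(z^2+w^N)/x. \tag{6}$$

We now describe the support of $B$.

*A base line that is not the edge.* Its preimage has two branches at $P$, which meet $C_1$ and $C_k$. The preimage is either an irreducible rational curve, or two lines $L,L'$ meeting at one further point $P'$. In the second case let $L$ be the line meeting $C_1$.

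At $P'$ the surface $S$ is smooth, or has an $A_m$ point whose chain joins $L$ to $L'$. In the smooth case $m\le1$, by Lemma 1. In the cone case $m\le3$, by Lemma 2(a) and the remark before Lemma 1, applied at $P'$. So the line contributes a chain of $(-2)$-curves joining $C_1$ to $C_k$.

In the cone case there are also two $(-2)$-curves $V,V'$ over the vertex. They are attached to $L$ and $L'$ respectively, or both to the irreducible curve.

*The edge as a base line, in cases I and II.* By (E), this happens only in case I, at an $A_3$ or $A_4$ point. If the edge $\ell$ is not in $R$, then Lemma 2(b) applies, and the lines $L,L'$ over $\ell$ meet only at $P$. In the cone case they again carry $V$ and $V'$.

If $\ell\subset R$, let $L$ be the line over it. Write $g\equiv\beta b+\gamma c$ modulo $(b,c)^2$. Since $N\le5$, the smaller of the orders of $\beta$ and $\gamma$ is $2$. The term of $g|_{Q_\lambda}$ linear in $\varphi$ has the following coefficient.

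* In the smooth case it is $\beta+\lambda\tau\gamma$, a binary quartic on $\ell$.
* In the cone case it is $\gamma$, a binary cubic. It is nonzero because $R$ contains no double line.

In both cases this coefficient has order $j\in\{2,3\}$ at $p$. Then $k=2j-1$, and $L$ meets $C_j$. Each other simple zero gives an $A_1$ point on $L$. Another double zero, possible only in the smooth case, gives an $A_3$ point whose middle curve meets $L$, by the proof of Lemma 1.

In the cone case, near the vertex $S$ is given by $a(x_0-\lambda\tau)=c^2$ and $\eta^2=c\cdot\text{unit}+O(a)$. This is an $A_3$ point, and $L$ meets an end curve of its chain.

It follows that, in cases I and II, the components of $B$ other than $C_1$ are $(-2)$-curves forming one of the following stars.

| Pencil | Edge | $k$ | Centre | Arm lengths |
|---|---|---|---|---|
| smooth | not in $Q$ | $3$ | $C_3$ | $1,\le3,\le3$ |
| cone | not in $Q$ | $3$ | the irreducible curve over $\ell$ | $1,1,2$ |
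| cone | not in $Q$ | $3$ | $L'$ | $1,2,\le5$ |
| smooth | in $Q$, not in $R$ | $3,4$ | $C_{k-1}$ | $1,k-2,\le4$ |
| cone | in $Q$, not in $R$ | $3,4,5$ | $C_{k-1}$ | $1,2,k-1$ |
| smooth | in $R$ | $3$ | $L$, or the middle of the other $A_3$ chain | $1,1,\le6$ |
| smooth | in $R$ | $5$ | $C_3$ | $1,2,\le5$ |
| cone | in $R$ | $3$ | $L$ | $1,2,3$ |
| cone | in $R$ | $5$ | $C_3$ | $1,2,4$ |

Each is a Dynkin diagram or an affine Dynkin diagram. Lemma 3 gives, in cases I and II:

**(∗)** *No effective $\mathbb Q$-divisor numerically equivalent to $B$ has coefficient greater than $2$ along $C_1$.*

**Case I.** By (6), $e(\operatorname{ord}_{C_1})=1$. So (4) contradicts (∗).

**Case II.** The edge is not in $Q$, and $k=3$. Solving $l=\lambda a$ gives
$$z=x^2\big(\sigma_\lambda(1,\omega)+O(x)\big),$$
where, after rescaling $l$, we have $\sigma_\lambda=\sigma_0+\lambda q_2|_\Pi$ for a binary quadratic form $\sigma_0$. The roots of $\sigma_\lambda$ lie on $C_1\setminus C_2$. At each root $O$ we have $e(\operatorname{mult}_O)=1$ by (6), so $\operatorname{mult}_O\tilde D>3$.

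Suppose $\sigma_0$ is not a multiple of $q_2|_\Pi$. Then some root $O$ is not a root of $q_2$, so it lies on no other component of $B$. Write $\tilde D=\Phi+M$, where $\Phi$ is the fixed part, supported on $B$, and $M$ is the mobile part. Let $d$ be the coefficient of $C_1$ in $\Phi$. By (4) and (∗), $\frac95<d\le2$. Hence
$$M^2\ge(\operatorname{mult}_OM)^2>1,\qquad 2M\cdot C_1\le M\cdot B\le4.$$
It follows that $(M-\frac15C_1)^2>1-\frac45-\frac2{25}>0$. This class has positive intersection with $B$, so it is big. Adding $\Phi+\frac15C_1$ to an effective representative contradicts (∗).

So $\sigma_\lambda$ is a multiple of $q_2|_\Pi$. Its roots are the points where the curves over the base lines meet $C_1$.

In the smooth case, blow up both roots and mark the two new curves. Each has coefficient $3$ in $B$, and coefficient greater than $3$ in $\tilde D$. The unmarked curves form a star with centre $C_3$. One arm is $[2,4]$, and each of the other two is $[3]$, $[2,3]$ or $[2,2,3]$. Since $\frac47+\frac57+\frac57=2$, criterion (2) contradicts Lemma 3.

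In the cone case, blow up the double root, obtaining a curve $G$. Then blow up $G\cap C_1$ and mark the last curve. Its valuation $u$ has $u(x)=2$ and $u(z)\ge6$, so $e(u)=2$. Thus $u(\tilde D)>6=u(B)$. There are two possibilities for the unmarked curves.

* If the curve over $\ell$ is irreducible, it is the centre of a star, with self-intersection $-3$ and arms $[2],[2],[2],[2,2,4]$. Criterion (2) holds.
* Otherwise $L^2=-3$, and $L$ carries the two $(-2)$-curves $V$ and $G$. Splitting these off orthogonally replaces $L^2$ by $-2$. What remains is a star with centre $L'$ and arms $[2]$, $[2,2,4]$ and $[2,\dots,2]$, the last of length at most $4$. Criterion (2) holds, as $\frac12+\frac7{10}+\frac45=2$.

Both contradict Lemma 3.

**Case III.** The line $L$ meets $C_1$ at $O=\{x=\omega=0\}$. Since $z$ has order at least $3$ on $L$, the function $z/x^2$ vanishes at $O$. By (6), $e(\operatorname{mult}_O)=1$. So $\operatorname{mult}_O\tilde D>4$.

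In the smooth case, the pencil generates the ideal of $L$ at its generic point. So the coefficient of $L$ in $\tilde D$ is $\mu=\operatorname{mult}_LD\le1$. But
$$1+2\mu=(\tilde D-\mu L)\cdot L>4-\mu,$$
which gives $\mu>1$.

In the cone case, blow up $O$ and mark the new curve, whose coefficient in $B$ is $4$. The unmarked curves form a star with centre $L'$ and arms $[2]$, $[2,3]$ and $[2,\dots,2,3,2]$, the last of length at most $5$. Since $\frac12+\frac35+\frac56<2$, this contradicts Lemma 3.

### 5.3. The linear part of $l$ is a multiple of $y$

Now the quadratic part of $g$ is $l\xi$, for a linear form $\xi$ independent of $l$. The edge is $\{l=\xi=0\}$. The linear parts of $l$ and $\eta$ span $\langle y,z\rangle$. We use two observations in cases II and III.

*Lifts.* Consider an arc or valuation on which $x$ has order $1$, $w$ has order at least $v(w)$, and $z$ has order at least $\rho$, where $2\le\rho\le3$. By (6), $e\ge(2\rho-1)/5$.

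Suppose that, on a curve $K$, a function $h$ has order at least $2$ and $g-h^2$ has order at least $5$. On the two lifts, $\eta-h$ then has orders at least $(3,2)$ or at least $(\frac52,\frac52)$. In our applications $z$ satisfies the same bounds, and therefore
$$e_++e_-\ge8/5. \tag{7}$$

*Expansions.* Suppose that $g|_{Q_\lambda}$ contains $h_0^2\tau^4$ with $h_0\ne0$, and that all its monomials have weight at least $4$ for the weights $(1,m)$ on $(\tau,\varphi)$. Then it has square roots
$$\eta_\pm=\pm h_0\tau^2(1+\cdots)\in\mathbb C[[\tau,\varphi/\tau^m]].$$
Substituting them into the equation $f_n+\eta f_{n-2}$ of a general member of $\mathcal M$ gives two nonzero series $D_\pm$. By the binomial expansion, their monomials $\tau^i\varphi^j$ satisfy the first inequality of (1), although $i$ may be negative. The product $D_+D_-$ is the restriction of a form of degree $2n$.

**Case I.** The following set-up is also valid in case II. Choose linear coordinates $(\xi,\zeta,l)$. On $\mathbb C[[\xi,\zeta]]$ the valuation $v$ is the usual order, and $\xi|_\Pi$ is a multiple of $x$. There is a quadratic form $\sigma(\xi,\zeta)$ with $v(l-\sigma)\ge3$. Write
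$$g=G(\xi,\zeta)+(l-\sigma)U,\qquad U=\xi+\text{higher terms}. \tag{8}$$
Since $v(g)=2v(\eta)\ge4$, the order of $G$ is at least $4$.

Given a general direction in the plane $\{l=0\}$, choose $\lambda$ so that $\lambda q_2-\sigma$ vanishes in that direction. Consider the smooth conics on $Q_\lambda$ through $p$ with that tangent. On them $l-\sigma$ has order at least $3$. So $\eta$ and $z$ have order at least $2$ on both lifts. In case I this gives $e_\pm=1$, contradicting (T).

**Case II.** There is a quadratic form $h(\xi,\zeta)$ with $v(\eta-h)\ge3$. It is divisible by $\xi$, because $\eta$ lies in the Jacobian ideal $(x,y,z,w^{N-1})$. Also
$$z\in(\eta-h,\ l-\sigma)+\mathfrak m_P^3.$$

Suppose $\sigma$ is not a multiple of $q_2|_{l=0}$. Then the general direction chosen above is a simple root of $\lambda q_2-\sigma$. The conics on $Q_\lambda$ with that tangent have arbitrary second-order term in the normal direction. The $\theta^3$-coefficient of $l-\sigma$ is a nonconstant affine function of that term. By (8), we can therefore choose the conic so that $g-h^2$ has order at least $5$. Since $3\cdot\frac85>4$, inequality (7) contradicts (T).

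So $\sigma$ is a multiple of $q_2|_{l=0}$. After a change of coordinates replacing $l$ by $l-\lambda_0a$, we may assume $\sigma=0$. Let $c_3(\xi,\zeta)$ be the part of $l$ of $v$-weight $3$. Since $v(g-h^2)\ge5$, equation (8) shows that the quartic part of $G-h^2$ is $-\xi c_3$. We now work on $Q_0$, where $g=G$.

If $c_3$ vanishes in a non-isotropic direction with $\xi\ne0$, then the conics on $Q_0$ with that tangent satisfy (7). This contradicts (T).

Suppose $c_3$ vanishes on the edge, which is not isotropic by (E). On the lifts of the conics on $Q_0$ tangent to the edge, $x$ has order at least $2$, and $\eta$ and $z$ have order at least $\frac52$. Modulo $z\mathfrak m_P+\mathfrak m_P^4$, we have $l\equiv\text{unit}\cdot y+c_3$. Since $l=0$ on these conics, $y$ has order at least $\frac72$. So $e_\pm\ge\frac7{10}$, which again contradicts (T).

Thus $c_3\neq0$, and all its roots are isotropic. So some base line $\ell=\{\varphi=0\}$ is a root of multiplicity $\nu\ge2$, with $\nu=3$ in the cone case. In particular $\varepsilon/\nu\le\frac23$. Write $h|_\ell=h_0\tau^2$, so that $g|_\ell=h_0^2\tau^4$.

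*Suppose $h_0=0$.* Then the quartic part of $G$ is divisible by $\varphi^2$. In the cone case, (1) shows that $\varphi^2$ divides $G$, so $R$ contains a double line. In the smooth case, (1) shows that $G$ has order at least $6$ on the twisted cubics $\varphi=\kappa\tau^2$. On these curves $h$ has order at least $3$. Hence $e_\pm=1$, contradicting (T).

*Suppose $h_0\ne0$.* Use the expansions with $m=1$. Applying (4) to the weights $(1,1)$ shows that every monomial of $D_-$ has $i+j>\frac95n$. By (1), it then has $j>\frac45\varepsilon n$.

Let $u$ be the monomial valuation with weights $(1,1+1/\nu)$. Then $u(G-h^2)\ge5$, so $u(\eta_+-h)\ge3$. By (4), $u(D_+)>3n$. Therefore
$$3n+\tfrac95n+\tfrac45\cdot\tfrac\varepsilon\nu\, n<u(D_+D_-)\le4n+2\cdot\tfrac\varepsilon\nu\, n,$$
where the upper bound is (1) in degree $2n$. This gives $\varepsilon/\nu>\frac23$, a contradiction.

**Case III.** Use coordinates adapted to $\ell=\pi(L)$. Put $(l,\varphi)=(c,b)$ in the smooth case, and $(l,\varphi)=(b,c)$ in the cone case. On $\mathbb C[[\tau,\varphi]]$, the valuation $v$ is monomial with weights $(1,2)$.

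There is a constant $h_0$ such that $h=h_0\tau^2$ satisfies $v(\eta-h)\ge3$. Since $l$ vanishes on $L$, there is a constant $\kappa$ with $v(l-\kappa\tau\varphi)\ge4$. We have
$$z\in(\eta-h,\ l,\ \tau^3,\ \tau\varphi,\ \varphi^2),\qquad w\in(\eta,\ l,\ \tau^2,\ \varphi).$$
Write $g=G(\tau,\varphi)+(l-\kappa\tau\varphi)U$. The linear part of $U$ is $\xi$, which does not vanish on $\ell$. Since $v(g-h^2)\ge5$, the series $G-h^2$ has weight at least $5$.

So (7) holds for every curve tangent to $\ell$ at $p$ on which $l-\kappa\tau\varphi$ has order at least $4$. Since $4\cdot\frac85>6$, statement (T) allows only finitely many such twisted cubics.

In the smooth case, all twisted cubics on $Q_\kappa$ tangent to $\ell$ at $p$ have this property. In the cone case with $\kappa\ne0$, so do the twisted cubics
$$(x_0:\tau:c:b:a)=(1+\sigma\theta:\theta:-\kappa\theta^2:-\kappa^2\theta^3:0),\qquad\sigma\in\mathbb C.$$

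There remains the cone case with $\kappa=0$. On $Q_\lambda$ we have $b=\lambda c^2/(1-\lambda\tau)$. We pass to the coordinates used in (1), namely $(\tau,c)/(1-\lambda\tau)$, and still call them $(\tau,\varphi)$.

*Suppose $h_0=0$.* The curve $\varphi=\sigma\tau^2$ on $Q_\lambda$, with $\sigma\ne0$, has degree $4$. On it $g$ has order at least $5$, and the coefficient of $\tau^5$ is a nonconstant affine function of $\lambda$. For each $\sigma$, choose $\lambda$ to make this coefficient vanish. Then $e_\pm=1$, contradicting (T).

*Suppose $h_0\ne0$.* Take $\lambda$ general and use the expansions with $m=2$. By (4) and (1), every monomial of $D_+$ satisfies $i+2j>4n$ and $2i+j\le2n$. Hence $j>2n$. So $D|_{S_\lambda}$ has coefficient greater than $2$ along a line over $\ell$.

At a general point of that line, $b$ and $c$ are transverse coordinates on $X$. For general $\lambda$, the substitution $b=\lambda c^2/(1-\lambda\tau)$ at most doubles the multiplicity. So $D$ has multiplicity greater than $1$ along the line, contrary to our assumption.

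This proves Proposition 6. ∎

## 6. Proof of Theorem A(2)

Let $\chi:X\dashrightarrow X'$ be a birational map to a Mori fibre space. The Noether–Fano inequality [C1, Theorem 4.2] provides a very ample linear system on $X'$ with the following property: if its transform $\mathcal M\subset|nH|$ gives a canonical pair $(X,\frac1n\mathcal M)$, then the map is an isomorphism.

If the pair is not canonical, Propositions 6 and 4(a) give $L\in\mathcal L$ with $\operatorname{mult}_L\mathcal M>n$. By Proposition 5, replacing $\chi$ by $\chi\circ\iota_L$ lowers $n$. After finitely many steps we reach an isomorphism. So $X$ is birationally rigid, and $\operatorname{Bir}(X)$ is generated by $\operatorname{Aut}(X)$ and the $\iota_L$.

Now start from $|H|$ and apply $\iota_{L_1},\dots,\iota_{L_r}$ in turn, where $L_i\ne L_{i+1}$. Initially the multiplicity along $L_1$ is less than the degree. By Proposition 5, applying $\iota_{L_1}$ raises the degree and makes the multiplicity along $L_1$ exceed it. By Proposition 4(b), the multiplicity along $L_2$ is then less than the degree. Inductively, the degree rises at every step.

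Hence no nonempty reduced word in the $\iota_L$ is an automorphism. So the $\iota_L$ generate a free product that meets $\operatorname{Aut}(X)$ trivially. This subgroup is normal, because $\gamma\iota_L\gamma^{-1}=\iota_{\gamma(L)}$ for every $\gamma\in\operatorname{Aut}(X)$. ∎

## 7. Non-rigidity

### Proof of Theorem A(1)

Suppose that the general member $S$ of some pencil in $|H|$ is non-normal or has a point that is not Du Val. The surface $S$ is integral and Gorenstein, with $\omega_S\cong\mathcal O_S$. On the minimal resolution of its normalisation, $-K$ is therefore effective and nonzero. So $S$ is uniruled.

Resolve the pencil and run the minimal model program over $\mathbb P^1$. It ends with a Mori fibre space over a base of positive dimension. Hence $X$ is not birationally rigid.

If $R$ contains the double line $2\ell$, this applies to the pencil $\langle a,b\rangle$, whose members are singular along the line over $\ell$.

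Now let $P$ be a singular point that is not $cA_1$. Reducing $f$ modulo $q$, write
$$f=x_0^2m^2+x_0g_3+f_4(a,x_1,x_2,x_3),$$
where $m$ and $g_3$ are forms in $x_1,x_2,x_3$ of degrees $1$ and $3$, possibly zero. Put $u=\eta-x_0m$. Then $X$ is given by
$$x_0a=q_2,\qquad x_0b_3=f_4-u^2,\qquad\text{where }b_3=2um-g_3.$$

If $b_3$ is zero or reducible, some linear form $l$ divides both $m$ and $g_3$. Then $g|_{Q_\lambda}$ has multiplicity at least $4$ at $p$. So $S_\lambda$ is not Du Val, and we are done.

Assume that $b_3$ is irreducible. Let $Y\to X$ be the blow-up of $P$ with weights $(1,1,1,2)$ on $(x_1,x_2,x_3,u)$. Its exceptional divisor $E=\{b_3=0\}\subset\mathbb P(1,1,1,2)$ is prime and has discrepancy $1$. So $Y$ is $\mathbb Q$-factorial of Picard number $2$.

*The threefold $Y$ is terminal.* At the vertex of $\mathbb P(1,1,1,2)$ it has a $\frac12(1,1,1)$ point, because the equation contains $u^2$. In the chart of $x_i$, with $E=\{t=0\}$, the equation is
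$$b_3+t(u^2-\tilde f_4)=0,$$
where $\tilde f_4$ does not involve $u$. A singular point of $Y$ on $E$ is a singular point of $E$ satisfying $u^2=\tilde f_4$. Since $b_3$ is irreducible, there are finitely many.

If $m\ne0$, the term $2um$ shows that the quadratic part at such a point has rank at least $2$. So the point is $cA$. If $m=0$, the point lies over a node or cusp of the cubic $g_3$. Again it is $cA$, unless the quadratic part has rank one.

In that last case we are over a cusp, with local coordinates $\xi,\zeta$, and at $u=0$. The quadratic part is $(\xi+\kappa t)^2$. Modulo $\xi+\kappa t$, the cubic part is
$$\zeta^3+tu^2+t\cdot(\text{a quadratic form in }\zeta,t).$$
This is irreducible, so the point is $cD_4$. Isolated cDV points are terminal, which proves the claim.

*The link.* The forms $a,x_1,x_2,x_3,u$ define a morphism $Y\to\mathbb P(1,1,1,1,2)$ associated with $-K_Y=H-E$. It embeds $E$, and it is injective where $a\ne0$ or $b_3\ne0$. The irreducible form $b_3$ does not lie in $(a,q_2)$, so it does not vanish on the prime divisor $T=\{a=0\}$. Hence $-K_Y$ is nef and big, and the morphism contracts no divisor.

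The two-ray game on $Y$ therefore gives a Sarkisov link $X\dashrightarrow X'$; see [C2, §2]. Suppose $X'\cong X$. Then $Y\dashrightarrow X'$ contracts a single divisor $G\ne E$, with integer discrepancy $i\ge1$. The pull-back $A=-K_Y+iG$ of $-K_{X'}$ is a mobile class.

Let $\Gamma$ be the strict transform of the preimage of a general line of $Q$ through $p$. Then $H\cdot\Gamma=2$ and $E\cdot\Gamma=\frac32$. These curves sweep out $T$. So every mobile class $dH-jE$ satisfies $j/d\le\frac43$.

Every prime divisor other than $E$ and $G$ lies in the cone spanned by $H$ and $A$. Since $T\sim H-2E$, it follows that $G=T$. But then
$$A=(1+i)H-(1+2i)E$$
has slope at least $\frac32$, a contradiction. So $X'\not\cong X$, and $X$ is not birationally rigid. ∎

Corollary B follows from the two parts of Theorem A.

### Proof of Theorem C

Let $\ell\subset R$ be a line, and write $g\equiv\beta b+\gamma c$ modulo $(b,c)^2$. Here $\gamma$ is a binary cubic on $\ell$. It vanishes at every singular point of $R$ on $\ell$, and it vanishes identically exactly when $2\ell\subset R$.

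A line through four nodes lies in $Q$ and in $R$, and it has $\gamma=0$. Conversely, if $\gamma=0$, then the singular points of $R$ on $\ell$ are the zeros of the binary quartic $\beta$. At a node the zero must be simple. So a nodal $R$ contains a double line exactly when it has four collinear nodes. The first assertion now follows from Corollary B.

For the example, take very general cubic forms $A_1,A_2$, and let
$$X=\{x_0a=\tau b+c^2,\ \ \eta^2=aA_1+bA_2\}.$$
By Bertini's theorem, $R$ is smooth away from $\ell$. In the chart $x_0=1$ we have $g=b(\tau A_1+A_2)+c^2A_1$. So $X$ has exactly four nodes, over the zeros of $\tau A_1+x_0A_2$ on $\ell$.

We check that $X$ is factorial. A general hyperplane cuts $Q$ in a smooth quadric surface. It cuts $2\ell$ in a subscheme of length two with non-isotropic direction. The form $aA_1+bA_2$ restricts to an arbitrary quartic section containing this subscheme, and the automorphism group of the quadric surface is transitive on such subschemes.

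So a very general $S\in|H|$ is a very general double cover of $\mathbb P^1\times\mathbb P^1$ branched in a curve of bidegree $(4,4)$. It has Picard number $2$, so $\delta$ acts trivially on $\operatorname{Pic}(S)$. By the Lefschetz theorem for class groups [RS, Theorem 1], the restriction $\operatorname{Cl}(X)\to\operatorname{Pic}(S)$ is injective. Hence, for every Weil divisor $Z$ on $X$,
$$2Z\sim Z+\delta(Z)=\pi^*\pi_*Z$$
is Cartier. The local class group of a node is torsion-free, so $X$ is factorial.

Finally, identify the cone $\{b=\lambda a\}$ with $\mathbb P(1,1,2)$ by putting $a=s_0^2$, $c=s_0s_1$ and $x_0-\lambda\tau=s_1^2$. The normalisation of $S_\lambda$ is then
$$(\eta/s_0)^2=A_1+\lambda A_2.$$
For general $\lambda$ this is a smooth sextic in $\mathbb P(1,1,2,3)$, that is, a del Pezzo surface of degree $1$. ∎
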